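# Linearly Stable Stealth Ellis Wormholes in Horndeski Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit Horndeski theories in which the Ellis wormhole, with its usual scalar profile, is an exact solution whose perturbations have positive energy in every multipole of both parities. The solution has no ghost, gradient or tachyonic instability. The known no-go theorem is evaded because the effective Planck mass decays at one of the two ends, which that theorem shows to be unavoidable. The construction extends to every static, spherically symmetric wormhole with a single nondegenerate photon sphere, including the massive Ellis–Bronnikov geometries. Within the class of monotonic radial scalars, no other wormhole can be stable. We also prove, with no assumption on the asymptotics, that a Horndeski theory in which the radius of the Ellis throat is a free parameter always has a ghost or a gradient instability.

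## I. Introduction

The simplest traversable wormhole is that of Ellis and Bronnikov [1,2],

$$ds^2=-dt^2+dx^2+(x^2+x_0^2)\,d\Omega^2,\qquad \Phi=\arctan(x/x_0). \tag{1.1}$$

It solves the theory $R+2(\partial\Phi)^2$, in which the scalar is a ghost, and it has a growing radial mode [3]. Horndeski gravity [4], the general scalar-tensor theory with second-order equations, is a natural place to look for a better source.

Bakopoulos, Chatzifotis, Erices and Papantonopoulos [5] found a three-parameter family of Gauss–Bonnet and derivative couplings that can be added to this theory without disturbing (1.1). In this sense the wormhole is a *stealth* solution. They also obtained massive wormholes, both conformally and perturbatively. They suggested that higher-derivative terms might cure the phantom instability, and left the stability analysis open.

The available results on stability are negative or partial. Evseev and Melichev [6], extending work of Rubakov [7], excluded stable static wormholes in Horndeski theory when general relativity is recovered at both ends. Scalar-Gauss–Bonnet wormholes have been found unstable [8]. Beyond Horndeski theories evade the argument of Ref. [6], as shown in Refs. [9,10], but the explicit solutions do not satisfy the full set of stability conditions formulated in Ref. [11]. The most general recent analysis of static spherical backgrounds [12] gives high-frequency conditions, which do not decide mode stability.

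In this work we establish three results.

1. The pair (1.1) is a stealth solution of an explicit Horndeski theory in which it is linearly stable in all multipoles and at all wavelengths.
2. A static, spherically symmetric wormhole is a linearly stable solution of some Horndeski theory, with a monotonic radial scalar, if and only if it has exactly one photon sphere and that sphere is nondegenerate.
3. If a Horndeski theory admits (1.1) for an interval of values of $x_0$, as the theories of Ref. [5] do, each of these wormholes has a ghost or a gradient instability.

To our knowledge, the first result is the first complete proof of linear stability for a static wormhole in Horndeski theory. Its price is an effective Planck mass that tends to zero at one end. This loophole is known from nonsingular cosmology [13], and we borrow it from there. We also borrow the reconstruction of a Lagrangian from its perturbations [10], and the method of proving stability by completing squares (see e.g. [14]). Our example was guided by the idea of relating wormholes to black holes through a change of frame [15]. The main new tool is an exact sum-of-squares formula for the even-parity energy.

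Sec. II gives the background equations and the reconstruction of the theory. Sec. III derives the energy of the perturbations. The stable wormholes are constructed in Sec. IV, the case of a free throat radius is treated in Sec. V, and Sec. VI contains our conclusions.

## II. Static wormholes in the general Horndeski theory

Let the scalar $\phi$ have a spacelike gradient and set $N=[(\nabla\phi)^2]^{-1/2}$. The surfaces of constant $\phi$ have metric $h_{ab}$, Ricci tensor $\mathcal R_{ab}$ and extrinsic curvature $K_{ab}$. Up to a divergence, the Horndeski Lagrangian is [16]

$$\begin{aligned}\mathcal L={}&A_2+A_3[K]+A_4\big([K]^2-[K^2]\big)+B_4\mathcal R\\&+A_5\big([K]^3-3[K][K^2]+2[K^3]\big)+B_5\big(\mathcal R^{ab}-\tfrac12\mathcal Rh^{ab}\big)K_{ab},\end{aligned}\tag{2.1}$$

$$A_4=\partial_N(NB_4),\qquad A_5=-\tfrac16N\partial_NB_5 .$$

Brackets denote traces, and $A_2,A_3,B_4,B_5$ are arbitrary functions of $(\phi,N)$. The covariant functions $G_i(\phi,X)$ of Ref. [17], with $X=-1/(2N^2)$, follow by quadrature from

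$$\partial_NG_5=N\partial_NB_5,\qquad G_4=B_4-\frac{\partial_\phi(G_5-NB_5)}{2N^2},$$

$$\partial_NG_3=N\partial_N\Big(\frac{2\partial_\phi G_4}{N}-A_3\Big),\qquad G_2=A_2+\frac1N\partial_\phi\Big(\frac{2\partial_\phi G_4-G_3}{N}-A_3\Big).$$

The Horndeski class is preserved by redefinitions of $\phi$ and by conformal transformations that depend only on $\phi$ [18]. Any static spherical solution with a nowhere vanishing radial scalar gradient can therefore be brought to the form

$$ds^2=-dt^2+dx^2+r^2(x)\,d\Omega^2,\qquad \phi=x. \tag{2.2}$$

For (1.1) the redefinition is $\phi=x_0\tan\Phi$. The shift $B_5\to B_5-f(\phi)$, $NB_4\to NB_4+f'/2$ changes the action by a boundary term, and we use it to set $B_5=0$ at $N=1$.

For the metric $N^2dx^2-e^{2\psi}dt^2+r^2d\Omega^2$, the reduced Lagrangian is $e^\psi(U+\psi'P)$, where

$$\begin{aligned}U&=r^2\big(NA_2+2A_3\kappa+2A_4\kappa^2/N+2NB_4S\big),\\ P&=r^2\big(A_3+4A_4\kappa/N+6A_5\kappa^2/N^2-B_5S\big),\end{aligned}\tag{2.3}$$

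with $\kappa=r'/r$ and $S=1/r^2$. On the background (2.2) we write $k=r'/r$ and define

$$\mathcal F=B_4,\quad \mathcal G=A_4,\quad \mathcal H=A_4+3kA_5,\quad p=-\tfrac14P_N,\quad \Gamma=-\tfrac14U_{N\kappa},\quad \Sigma=\tfrac14U_{NN}. \tag{2.4}$$

The first three are one half of the tensor coefficients of Ref. [17]. Varying $N$, $r$ and $\psi$ gives $U_N=0$, $(U_\kappa)'=2U-4\mathcal F$ and $U=P'$. Since $P-U_\kappa/2=2rr'\mathcal H$, these equations are equivalent to

$$U_N=0,\qquad (U_\kappa)'=2U-4\mathcal F,\qquad z'=\mathcal F,\quad\text{where } z\equiv rr'\mathcal H. \tag{2.5}$$

The scalar equation follows from the Bianchi identity.

Conversely, suppose that $r$ and the six functions (2.4) are prescribed, subject to $z'=\mathcal F$. With $n=N-1$, take

$$\begin{aligned}NA_2&=f_0+f_1n+\tfrac12f_2n^2,& A_3&=f_3n,\\ NB_4&=\mathcal F+\mathcal Gn+\tfrac12(\mathcal G-f_4)n^2,& B_5&=6f_5(N^{-1}-1),\end{aligned}\tag{2.6}$$

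where all coefficients are evaluated at $x=\phi$ and

$$\begin{aligned}f_5&=\frac{\mathcal H-\mathcal G}{3k},& f_4&=\frac{2p-\Gamma+3f_5(1-3r'^2)}{rr'},& f_3&=2kf_4-\frac{2\Gamma}{r^2},\\ f_0&=\frac{2(\mathcal Gr')'}{r},& f_1&=2k^2f_4-2kf_3-\frac{2\mathcal G}{r^2},& f_2&=\frac{4\Sigma-2\mathcal G+2f_4}{r^2}-4k^2f_4 .\end{aligned}\tag{2.7}$$

Substitution in (2.3) reproduces (2.4) and (2.5). At a simple zero of $r'$ these couplings are smooth provided that, at that point,

$$\mathcal G=\mathcal H,\qquad 2p-\Gamma+3f_5=0. \tag{2.8}$$

## III. The energy of linear perturbations

We call a solution *linearly stable* if the following three conditions hold:

- $\mathcal F,\mathcal G,\mathcal H>0$.
- After the constraints are solved, the kinetic and potential energies of every propagating multipole are positive.
- No perturbation reaches either end in finite time.

Compactly supported data then stay compactly supported, and their conserved energy bounds them for all time. Throughout, $\Lambda=\ell(\ell+1)/2$ and $\lambda=\Lambda-1$.

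### A. Odd parity

Let $r^2h_0$ and $r^2h_1$ be the Regge–Wheeler amplitudes of $\delta g_{tA}$ and $\delta g_{xA}$. Up to a positive factor, their Lagrangian is [12,17]

$$\mathcal Hr^4(\dot h_1-h_0')^2+2\lambda r^2(\mathcal Fh_0^2-\mathcal Gh_1^2).$$

For $\ell\ge2$, the variable $Q=\mathcal Hr^4(\dot h_1-h_0')$ obeys a wave equation with conserved energy

$$\int dx\left[\frac{\dot Q^2}{2\lambda r^2\mathcal G}+\frac{Q'^2}{2\lambda r^2\mathcal F}+\frac{Q^2}{r^4\mathcal H}\right]. \tag{3.1}$$

This is positive when $\mathcal F,\mathcal G,\mathcal H>0$, which we assume for the rest of this section. For $\ell=1$, $Q$ is a constant describing slow rotation.

### B. The even-parity action

We impose $\delta\phi=0$ and remove $h_{tA}$ and the traceless part of $h_{AB}$. These gauge conditions are algebraic, so no equation is lost. The metric is

$$ds^2=(1+n)^2dx^2-e^{2\psi}(dt+b\,dx)^2+r^2e^{2\zeta}\Omega_{AB}(d\theta^A+\nabla^Ac\,dx)(d\theta^B+\nabla^Bc\,dx).$$

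Here $\nabla$ acts on the unit sphere, and each perturbation is proportional to a real harmonic with $\nabla^2=-2\Lambda$. To the order required,

$$\begin{aligned}\kappa&\equiv\tfrac12NK^A{}_A=k+q-b\dot\zeta-\nabla c\cdot\nabla\zeta,& q&\equiv\zeta'+\Lambda c,\\ NK^t{}_t&=\psi'-\dot b-b\dot\psi-\nabla c\cdot\nabla\psi,& NK_{tA}&=\tfrac12\nabla_A(b-r^2\dot c).\end{aligned}$$

The traceless part of $NK^A{}_B$ is $-(\nabla^A\nabla_Bc)^{\rm TF}$, whose square averages to $2\lambda\Lambda c^2$. The intrinsic curvature is $\mathcal R=2S+2S_t$, with

$$S=\frac{e^{-2\zeta}}{r^2}(1-\nabla^2\zeta)+\dot\zeta^2,\qquad S_t=2e^{-2\psi}(\ddot\zeta+\dot\zeta^2-\dot\psi\dot\zeta)-\frac{e^{-\psi-2\zeta}}{r^2}\nabla^2e^\psi .$$

Through second order, the density of (2.1) is

$$e^\psi\Big\{U+NK^t{}_tP+r^2e^{2\zeta}\big[2(\mathcal F+\mathcal Hn)S_t-2\lambda\Lambda\mathcal Gc^2-2\mathcal HN^2K^t{}_AK^A{}_t\big]\Big\},$$

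where the prefactor $r^2$ in (2.3) is replaced by $r^2e^{2\zeta}$. Using (2.5) and averaging over the sphere, we find

$$\begin{aligned}\delta P&=U_\kappa\zeta+4m,\qquad m\equiv r^2\mathcal Hq+z\zeta-pn,\\ \delta U&=(U_\kappa\zeta)'+\Lambda(U_\kappa c+4\mathcal F\zeta),\\ U^{(2)}&=(U_\kappa\zeta^2)'-U_\kappa b\dot\zeta+2\mathcal Fr^2\dot\zeta^2+4\lambda\mathcal Gn\zeta+2\mathcal Gr^2q^2-4\Gamma nq+2\Sigma n^2 .\end{aligned}$$

After integration by parts, the quadratic Lagrangian $L_2$ is given by

$$\begin{aligned}\tfrac12L_2={}&-\mathcal Fr^2\dot\zeta^2-2\mathcal Hr^2\dot n\dot\zeta+2b\dot m+\tfrac12\Lambda\mathcal H(b-r^2\dot c)^2-2\psi\big[m'-\Lambda(\mathcal F\zeta+\mathcal Hn-zc)\big]\\&+2\lambda\mathcal Gn\zeta+\mathcal Gr^2q^2-2\Gamma nq+\Sigma n^2-\lambda\Lambda\mathcal Gr^2c^2 .\end{aligned}\tag{3.2}$$

### C. Reduction to a sum of squares

Since $z'=\mathcal F>0$, we may use $z$ as the radial coordinate. Wherever $p\ne0$, define

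$$\gamma=\frac{\mathcal G}{\mathcal H},\quad D=r^2\mathcal H\mathcal F,\quad \xi=\frac{r^2\mathcal H^2}{p},\quad j=\frac{\Gamma}{r^2\mathcal H^2},\quad \varepsilon=\xi_z-1,\quad \mathcal S=D(2j\xi-\gamma)-\frac{\Sigma\mathcal F\xi^2}{\mathcal H^2}. \tag{3.3}$$

Then $r_z/r=z/D$, and we write $\mathcal Df=(rf)_z/r=f_z+zf/D$. In place of $n$ and $c$ we use

$$v=\frac{\mathcal Hn}{\mathcal F\xi},\qquad \chi=\frac{\Lambda c}{\mathcal F}-\frac mD .$$

The definition of $m$ and the constraint imposed by $\psi$ become

$$\mathcal D\zeta=v-\chi,\qquad \mathcal Dm=\Lambda(\zeta+\xi v)-z\chi. \tag{3.4}$$

For $\ell\geq1$ the field $b$ is eliminated algebraically. The action (3.2) becomes $\int dt\,dz\,(T-V)$, where $w=m-z\zeta$ and

$$\begin{aligned}T&=r^2\Big[-\dot\zeta^2-2\xi\dot v\dot\zeta+\frac2\Lambda\dot m\dot\chi\Big],\\ V&=\mathcal Sv^2+\frac\lambda\Lambda\gamma D\Big(\chi+\frac mD\Big)^2-\frac{\gamma w^2}D+2(j\xi-\gamma)wv-2\lambda\gamma\xi\zeta v .\end{aligned}\tag{3.5}$$

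Let $\Delta=\Lambda\xi-z$. Wherever $\Delta\neq0$, the general solution of (3.4) is given by two free functions $W$ and $\Psi$:

$$\zeta=W-\Psi,\quad m=\Lambda\xi W-z\Psi,\quad v=\mathcal DW+J,\quad \chi=\mathcal D\Psi+J,\quad J=\frac{\lambda\Psi+\Lambda\varepsilon W}{\Delta}. \tag{3.6}$$

In particular, $w=\Delta W$.

**Kinetic energy.** Suppressing the dots, substitution gives

$$\frac T{r^2}=-(W-\Psi)^2-2\xi W\mathcal DW+2\xi(W\mathcal D\Psi+\Psi\mathcal DW)-\frac{2z}\Lambda\Psi\mathcal D\Psi+\frac{2\Delta}\Lambda J\Psi .$$

We denote equality up to a total $z$ derivative by $\simeq$. For any functions $f,y_1,y_2$ we have $r^2f(y_1\mathcal Dy_2+y_2\mathcal Dy_1)\simeq-r^2f_zy_1y_2$. Hence

$$T\simeq r^2\Big(\varepsilon\dot W^2+\frac\lambda\Lambda\dot\Psi^2\Big). \tag{3.7}$$

**Potential energy.** We introduce

$$\begin{gathered}\beta=j+\frac{\gamma z}D-\gamma_z,\qquad \mu=-\frac\gamma D-r^2\Big(\frac j{r^2}\Big)_z,\qquad d=\mu-\frac{\beta^2}{2\gamma},\\ \tau=\beta\xi-2\gamma,\qquad \sigma=\beta\xi-2\gamma\xi_z,\qquad M=\sigma-z(\mu\xi-\beta\xi_z+\gamma\xi_{zz}),\end{gathered}\tag{3.8}$$

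together with

$$V_0=\frac\lambda\Lambda\gamma D\Big(\chi-\frac{z\Psi}D\Big)^2+\gamma D\varepsilon\Big(v-\frac{zW}D\Big)^2+(\mathcal S-\gamma D\varepsilon)v^2. \tag{3.9}$$

Expanding (3.5) gives the algebraic identity

$$V-V_0=2\lambda\gamma\xi(W\chi+\Psi v)+2CWv-\frac{2\lambda\gamma\xi z}DW\Psi+\frac\gamma D\big(\lambda\Lambda\xi^2-\Delta^2-\varepsilon z^2\big)W^2,$$

where $C=\Lambda\xi(j\xi-2\gamma)-zj\xi+\gamma\xi+\gamma z\xi_z$. We insert $v$ and $\chi$ from (3.6) and use

$$f(y_1\mathcal Dy_2+y_2\mathcal Dy_1)\simeq-(f_z-2zf/D)\,y_1y_2 .$$

No derivatives of $W$ or $\Psi$ remain, and

$$V-V_0\simeq\frac{2\lambda^2\gamma\xi}\Delta\Psi^2+2\lambda\Big(\tau+\frac{2\gamma z\varepsilon}\Delta\Big)\Psi W+\Big[M+\Lambda\Big(d\,\xi^2+\frac{\tau^2}{2\gamma}\Big)+\frac{2\Lambda\gamma z\varepsilon^2}\Delta\Big]W^2 .$$

Completing the square in $\Psi$, and using $\sigma=\tau-2\gamma\varepsilon$, we arrive at

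$$\boxed{\;V\simeq V_0+\frac{2\gamma\xi}\Delta\Big(\lambda\Psi+\frac{\tau\Delta+2\gamma z\varepsilon}{2\gamma\xi}W\Big)^2+\Big(M+\Lambda d\,\xi^2+\frac{z\sigma^2}{2\gamma\xi}\Big)W^2\;} \tag{3.10}$$

For $\ell=1$ the field $\Psi$ drops out of (3.7) and (3.10). It is the residual gauge mode.

**The monopole.** For $\ell=0$ the field $c$ is absent, and $b$ and $\psi$ impose $\dot m=m'=0$. A nonzero constant $m$ is a conserved mass shift that acts only as a static source, and it vanishes for compactly supported data. With $m=0$ we have $v=\mathcal D\zeta$ and $w=-z\zeta$. Equation (3.5) holds with $\lambda=-1$ and without the terms containing $\chi$. The same integrations by parts give

$$T\simeq r^2\varepsilon\dot\zeta^2,\qquad V\simeq\gamma D\varepsilon\,\zeta_z^2+(\mathcal S-\gamma D\varepsilon)v^2+M\zeta^2. \tag{3.11}$$

**Stability conditions.** It follows that the even-parity energy is positive for every $\ell$ if, everywhere,

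$$\xi>\max(0,z),\quad \varepsilon>0,\quad \mathcal S=\gamma D\varepsilon,\quad d>0,\quad M>0,\quad d\,\xi^2+\frac{z\sigma^2}{2\gamma\xi}>0. \tag{3.12}$$

The first condition ensures that $\Delta>0$ for all $\ell\ge1$. Under (3.12), all modes of both parities have the same radial speed, $|dz/dt|=\sqrt{\gamma D}/r$.

We also need three necessary conditions. By (3.11), absence of a ghost requires $\varepsilon\ge0$, and absence of a radial gradient instability then requires $\mathcal S\ge0$. Finally, suppose that $d<0$ on an interval. Take $W$ supported there, and choose $\Psi$ to cancel the square displayed in (3.10). As $\Lambda\to\infty$, we get $V=\Lambda d\,\xi^2W^2+O(1)$ while $T=O(1)$. This is an angular gradient instability, so $d\ge0$ is necessary.

These formulas agree with known results. The inequality $\varepsilon>0$ is the no-ghost condition $2\mathcal P_1-\mathcal F>0$ of Ref. [17]. For $\mathcal G=\mathcal H$, the inequality $d>0$ is the angular condition (44) of Ref. [11]. For the optical metric of Schwarzschild in general relativity, (3.7) and (3.10) give the Zerilli equation for $\xi\Psi$.

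## IV. Stable wormholes

### A. The stealth Ellis configuration

We use units in which $x_0^2=27/4$; any other radius is obtained by rescaling lengths. Define

$$s=\frac13\Big[1+2\cos\frac{2\Phi+\pi}3\Big],\qquad z=\frac1s-\frac32. \tag{4.1}$$

As $x$ runs from $-\infty$ to $+\infty$, $s$ decreases from $1$ to $0$, and the throat is at $s=2/3$. The triple-angle formula gives $\cos^2\Phi=\frac{27}4s^2(1-s)$, so that

$$r^2=\frac1{s^2(1-s)},\qquad x^2=z^2\,\frac{1+3s}{1-s}. \tag{4.2}$$

The relations $z=rr'\mathcal H=x\mathcal H$, $\mathcal F=z'$ and $r_z/r=z/D$ then give

$$\mathcal H=\sqrt{\frac{1-s}{1+3s}},\qquad \mathcal F=(1-s)^{3/2}(1+3s)^{1/2},\qquad D=\frac{1-s}{s^2}. \tag{4.3}$$

Fix a constant $0<\delta\le1/15$, set $\eta=9\delta/(6-2\delta)$, and choose

$$\gamma=1+\delta(3s^2-2s),\qquad \beta=2\gamma s-\tfrac32\gamma_z,\qquad \xi=\frac1s+\eta(1-s),\qquad \mathcal S=\gamma D\varepsilon, \tag{4.4}$$

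where $\partial_z=-s^2\partial_s$. With $j=\beta+\gamma_z-\gamma z/D$, the remaining functions in (2.4) are

$$\mathcal G=\gamma\mathcal H,\qquad p=\frac{r^2\mathcal H^2}\xi,\qquad \Gamma=r^2\mathcal H^2j,\qquad \Sigma=\frac{r^2\mathcal H^3}{\xi^2}(2j\xi-\gamma\xi_z). \tag{4.5}$$

Equations (2.6) and (2.7), evaluated on (4.3)–(4.5), define our theory.

We now check regularity at the throat. Since $1-\gamma=2\delta s^2z$ and $k=z/(r^2\mathcal H)$, we have $3f_5=2\delta s^2r^2\mathcal H^2$. At $s=2/3$,

$$\gamma=1,\qquad \frac2\xi=\frac43-\frac{4\delta}9,\qquad j=\frac43+\frac{4\delta}9,\qquad 2\delta s^2=\frac{8\delta}9 .$$

Both conditions (2.8) therefore hold. The couplings are elementary functions, real analytic for $|\Phi|<\pi/2$ and $N>0$, and (1.1) is an exact solution.

The pair (1.1) also solves $R+2(\partial\Phi)^2$. The difference between the two Lagrangians thus contributes nothing to the field equations on this background, so the solution is stealth in the sense of Ref. [5].

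### B. Proof of stability

On $0<s<1$ we have $1-\delta/3\le\gamma<1+\delta$, so $\mathcal F,\mathcal G,\mathcal H>0$. Moreover,

$$\xi>\frac1s>\max(0,z),\qquad \varepsilon=\eta s^2>0 .$$

It remains to verify the last three inequalities in (3.12).

Eliminating $j$ from (3.8) gives

$$\mu=-\beta_z-\gamma_{zz}+\frac zD\Big[3\gamma_z+2\beta-\gamma\,\frac{D_z+2z}D\Big].$$

Here $(D_z+2z)/D=4s$, so the bracket vanishes by (4.4). Consequently

$$\beta=2s+\delta(15s^3-7s^2),\qquad \mu=2s^2+\delta(27s^4-10s^3).$$

Using $\delta=\eta(\tfrac23-\tfrac29\delta)$, we obtain the exact expressions

$$\begin{aligned}2\gamma d&=\delta s^4\big[6-\delta(63s^2-42s+9)\big],\\ \sigma&=\eta s^2\Big[2+\delta\Big(\frac2{3s}-9+26s-21s^2\Big)\Big],\\ M&=\eta s^2\Big[(3-41\delta)s+\delta\Big(\frac{14}3+99s^2-72s^3\Big)\Big].\end{aligned}\tag{4.6}$$

Since $63s^2-42s+9\le30$ and $\gamma<16/15$, the first line gives $d>\delta s^4$. Hence $d\,\xi^2>\delta s^2$. The third line gives $M>0$, because $41\delta<3$ and $99s^2>72s^3$.

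The last inequality in (3.12) is now immediate for $z\ge0$. For $z<0$ we have $2/3<s<1$, and hence $|z|<1/2$, $\gamma>1$ and $\xi>1$. On this interval the coefficient of $\delta$ in the bracket of $\sigma$ lies in $[-4,0]$, so $0<\sigma\le2\eta s^2$. Since $\eta<2\delta$,

$$\frac{|z|\sigma^2}{2\gamma\xi}<\eta^2s^4<4\delta^2s^2<\delta s^2<d\,\xi^2 .$$

This proves (3.12).

Finally, the radial speed is $|dz/dt|=\sqrt\gamma\,(1-s)$. The travel time $\int dz/[\sqrt\gamma\,(1-s)]$ diverges both as $s\to0$ and as $s\to1$, so no boundary condition is needed at either end.

We conclude that **for every $0<\delta\le1/15$, the Ellis wormhole (1.1) is a linearly stable stealth solution of the Horndeski theory defined by (2.6), (2.7) and (4.1)–(4.5).**

As $x\to+\infty$, the functions $\mathcal F,\mathcal G,\mathcal H$ tend to their Einstein value $1$, and the radial speed tends to that of light. As $x\to-\infty$, we have $\mathcal F\sim|x|^{-3}$ and $\mathcal G,\mathcal H\sim|x|^{-1}$.

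Some such decay is necessary. The argument of Ref. [6] shows that $\mathcal F>0$ and $\varepsilon>0$ cannot hold everywhere if $\int\mathcal F\,dx$ diverges at both ends. In our theory the integral diverges at exactly one end. The hypothesis of that theorem therefore cannot be weakened to a condition on a single end.

### C. Massive wormholes and the photon sphere criterion

Consider now a general static, spherically symmetric wormhole,

$$ds^2=\omega^2(x)\big[-dt^2+dx^2+r^2(x)\,d\Omega^2\big], \tag{4.7}$$

with $\omega$ and $r$ smooth and positive, and $r\to\infty$ at both ends. Its photon spheres are the critical points of $r$. We call one nondegenerate if $r''\ne0$ there.

The rescaling by $\omega^2(\phi)$ is an invertible field redefinition within the Horndeski class. It does not affect linear stability, so we may set $\omega=1$.

Suppose first that (4.7) is a linearly stable solution with a nowhere vanishing radial scalar gradient. By (2.5), $(rr'\mathcal H)'=\mathcal F>0$, and $\mathcal H>0$. Hence $r'$ has exactly one zero, and $r''>0$ there.

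Conversely, suppose that $r$ has a single critical point and that it is nondegenerate. Choose units in which the minimum of $r^2$ is $27/4$. This is also the value of the nondegenerate minimum of $1/[s^2(1-s)]$. By the Morse lemma, the first equation in (4.2) defines a smooth function $s(x)$ with $s'<0$. Set

$$z=\frac1s-\frac32,\qquad \mathcal H=\frac z{rr'},\qquad \mathcal F=z' .$$

Both $\mathcal H$ and $\mathcal F$ are smooth and positive, and again $D=(1-s)/s^2$. We keep (4.4) and (4.5). The regularity conditions (2.8) and the inequalities (3.12) involve only the same functions of $s$ as before, and so does the travel time. They therefore hold unchanged.

Thus **the metric (4.7) is a linearly stable solution of some Horndeski theory, with a nowhere vanishing radial scalar gradient, if and only if it has exactly one photon sphere and that sphere is nondegenerate.**

The criterion is met by the conformally generated massive wormholes of Ref. [5]. It is also met by the Ellis–Bronnikov wormhole of any mass $M_0$,

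$$ds^2=-e^{2u}dt^2+e^{-2u}\big[dy^2+(y^2+y_0^2)\,d\Omega^2\big],\qquad u=\frac{M_0}{y_0}\Big(\arctan\frac y{y_0}-\frac\pi2\Big).$$

Indeed, here $r=e^{-2u}\sqrt{y^2+y_0^2}$, and

$$\frac{d\ln r}{dy}=\frac{y-2M_0}{y^2+y_0^2}$$

has a single simple zero. These massive solutions are exact and need no thin shell.

## V. Instability when the throat radius is free

In Sec. IV the throat radius is fixed by the couplings, whereas in Ref. [5] it is an integration constant. We now show that the latter property is incompatible with stability.

Suppose that a Horndeski theory admits (1.1) for all $x_0$ in an open interval, with couplings that are smooth along these solutions. Assume that one of them has no ghost or gradient instability. Then $\mathcal F,\mathcal G,\mathcal H>0$, and $\varepsilon,\mathcal S,d\ge0$ wherever $p\neq0$.

At fixed $\Phi$, both the radial line element and $r$ are proportional to $x_0$. Differentiating the family with respect to $\ln x_0$ shows that $n=\zeta=1$, $\psi=b=0$ solves the monopole equations of (3.2). The equations for $\psi$, $n$ and $\zeta$ give, respectively,

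$$p'=\mathcal F,\qquad \Sigma=\mathcal G,\qquad \Gamma'=\mathcal G. \tag{5.1}$$

If $p$ had a zero, then near it

$$\xi'\sim-\frac{r^2\mathcal H^2\mathcal F}{p^2}\to-\infty,$$

contradicting $\varepsilon\ge0$. After a reflection of $x$ and $\Phi$ if necessary, we may therefore take $p>0$ everywhere, so that $\xi>0$.

Since $\Sigma>0$, the condition $\mathcal S\ge0$ and (3.3) force $\Gamma>0$. Next, $d\ge0$ implies $\mu\ge0$. By (3.8), the function

$$\frac j{r^2}=\frac{\Gamma}{(r^2\mathcal H)^2}$$

is then decreasing. But $\Gamma$ is positive and increasing, so $r^2\mathcal H$ must be increasing. For $x<0$ this gives

$$|z|=|x|\,\mathcal H\le\frac{x_0^2\,\mathcal H(0)\,|x|}{x^2+x_0^2}\longrightarrow0\qquad(x\to-\infty).$$

This is impossible, because $z$ is strictly increasing and $z(0)=0$.

Hence **a Horndeski theory that admits (1.1) for an interval of throat radii has a ghost or a gradient instability on each of these solutions, whatever the asymptotic behaviour of its couplings.**

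Let $\hat\alpha$ and $\hat\beta$ be the Gauss–Bonnet and Einstein-tensor coupling constants of Ref. [5]. The result applies directly to the theories with $\hat\beta=0$. Those with $\hat\beta\ne0$ are singular at the throat, and for them

$$\mathcal G=1+\frac{\hat\beta}{8x^2},\qquad \mathcal F=1-\frac{\hat\beta}{8x^2}-\frac{8\hat\alpha x}{x_0^3}.$$

These have opposite signs near $x=0$, so those theories are unstable as well.

## VI. Conclusions

Higher-derivative stealth terms can remove the ghost and every linear instability of the Ellis wormhole, without leaving the Horndeski class. They can do so only if the throat radius is tied to the couplings and the effective Planck mass decays at one end. For general static spherical wormholes with a monotonic scalar, the only geometric obstruction is the photon sphere criterion of Sec. IV C.

The mechanism can be read off from (4.2) and (4.3). The Einstein-like frame of the perturbations is a Schwarzschild exterior with areal radius $1/s$. Its photon sphere is the throat, and its horizon is the far end. Light and minimally coupled matter, on the other hand, propagate on the complete two-ended wormhole.

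The result has definite limits. The couplings are reconstructed from the solution and, like those of Ref. [5], are not required to be regular at $\Phi=\pm\pi/2$. Gravitational perturbations are superluminal at the far end, with a radial speed growing like $|x|$, although they never reach infinity in finite time. Stability has been proved at linear order and in the energy norm, whose weights degenerate at that end. We have not established pointwise bounds on the metric perturbation, nonlinear stability, or the absence of quantum strong coupling there.
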